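\documentclass[a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Xb}{\bar{X}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

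\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Zero-cycles with prescribed Brauer invariants on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective surface over a number field, of any
Kodaira dimension.  At places where $X$ acquires good reduction over a
tamely ramified cyclic extension, we construct global torsion
zero-cycles on $X$ with prescribed local Brauer invariants.  The
invariants are governed by the Galois action on the Picard group and
are subject only to reciprocity.  The construction is unconditional,
the extension may have any degree, and no fibration of $X$ is
required.  This is a global counterpart of the local results of
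Colliot-Th\'el\`ene, Kanevsky and Sansuc and of Bright on cubic
surfaces which reduce to a cone.  It applies to families of surfaces
of every degree $n\ge3$ in $\P^3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field, and let $X$ be a smooth, projective,
geometrically integral surface over $k$.  A class $\alpha\in\Br X$ can
be evaluated at a zero-cycle $z=\sum n_x x$, giving
$\alpha(z)=\sum n_x\cores_{k(x)/k}\alpha(x)\in\Br k$.  Class field
theory imposes the relation
\begin{equation}\label{eq:rec}
\sum_v \inv_v\alpha(z)=0 .
\end{equation}
Colliot-Th\'el\`ene and Sansuc~\cite{CTS} and Kato and Saito~\cite{KS}
conjectured that there is no further constraint.  Their conjecture
implies that, if a family of local zero-cycles
satisfies~\eqref{eq:rec} for all $\alpha$, then its invariants at
finitely many places and Brauer classes are those of a global
zero-cycle.

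The main evidence comes from fibrations.  Salberger~\cite{Salberger}
proved the conjecture for conic bundles over $\P^1$, and his method
has been extended a long way; see~\cite{Wittenberg,HW} and the
references there.  For quartic del Pezzo surfaces one also has the
theorem of Tschinkel and Zhang~\cite{TZ} that universal torsors with a
rational point are rational.  Tian and Xu~\cite{TX} study rationally
connected varieties over global function fields.  Over a number field,
and without a suitable fibration, the difficulty is to find any closed
points other than the obvious ones.  If one looks for them on a fixed
curve in $X$, one meets the finiteness problem for Tate--Shafarevich
groups.

The local side is better understood.  Colliot-Th\'el\`ene, Kanevsky
and Sansuc~\cite{CTKS} showed that, where a diagonal cubic surface
reduces to a cone, its Brauer classes take every possible value on
local points.  Bright~\cite{Bright} extended this beyond diagonal
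surfaces.  His proof rests on the fact that the surface has good
reduction over a ramified cubic extension, and that inertia acts on
the new special fibre with a curve of fixed points.  These results
leave open whether the local values are ever taken by anything global.

In this article we show that they are taken by global zero-cycles, and
that this has nothing to do with the surface being cubic, or even
rational.  Let $K/k$ be a cyclic extension of degree $n$.  Consider
places which are totally and tamely ramified in $K$, and at which $X$
has the kind of reduction just described (see
Section~\ref{sec:reduction}).  Theorem~\ref{thm:main} starts from a
class $\lambda\in\Pic X_K$ of norm zero and a class $A\in(\Br k)[n]$
supported at those places.  It produces an $n$-torsion class $z$ in
$\CH_0(X)$ such that
\[
\alpha(z)=\langle\lambda,\alpha\rangle\,A
\]
for every $\alpha\in\Br X$ split by $K$.  Here
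$\langle\lambda,\alpha\rangle$ is an intersection number.  If the
geometric Picard lattice is unimodular and split by $K$, this gives
every family of values at those places which~\eqref{eq:rec} allows
(Corollary~\ref{cor:all}).  Corollary~\ref{cor:degree} treats surfaces
of each degree $n\ge3$, among them K3 surfaces and surfaces of general
type.  Corollary~\ref{cor:cubic} returns to the surfaces
of~\cite{Bright}.

The heart of the proof is the vanishing of a symbol in
$\H^3(k(X),\Q/\Z(2))$.  For a curve in place of $X$, such questions
are settled by Kato's Hasse principle~\cite{Kato}.  For a surface we
use determinantal curves on $X$ which split $A$.  They give points of
the relative Picard variety of a linear system, and we apply
Salberger's approximation argument to a curve in that variety.  The
local input is the connectedness of a certain fixed locus, and it does
not depend on the index of $A$.

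All our cycles have degree zero.  In particular, we do not prove the
Hasse principle for the cubic surfaces of~\cite{Bright}, which remains
open.  By~\cite{AS} it would follow from the existence of zero-cycles
of degree one, and by~\cite{BZ} the Hasse principle holds for almost
all cubic surfaces over $\Q$.

\subsection{Background}

For a field $F$ of characteristic zero, write
$\H^3(F)=\H^3(F,\Q/\Z(2))$.  The cup product of $A\in\Br F$ and
$f\in F^\times$ is written $(A,f)\in\H^3(F)$.  It vanishes if $f$ is a
reduced norm from an algebra of class $\pm A$, and in particular if $f$
is a norm from a splitting field of $A$.  The group $\H^3(k)$ injects
into the product of the groups $\H^3(k_v)$ over the real places.  So
$(A,c)=0$ for all $c\in k^\times$ if $A\in\Br k$ is trivial at those
places.

Let $F'/F$ be a cyclic extension with a chosen generator of its Galois
group $G$.  We write $(F'/F,b)$ for the class of the cyclic algebra
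attached to $b\in F^\times$.  We need the following consequence of the
work of Merkurjev and Suslin for extensions of arbitrary degree.

\begin{lemma}\label{lem:K2}
Let $A=(F'/F,b)$.  If $(A,f)=0$, then the symbol $\{b,f\}\in K_2F$ is a
norm from $K_2F'$.
\end{lemma}
\begin{proof}
The \'etale cohomology groups of a field $F$ with values in the motivic
complex $\Z(2)$ are $K_2F$, $0$ and $\H^3(F)$ in degrees $2$, $3$
and $4$; see~\cite[Theorem~1.1]{Kahn}.  Let $J\subset\Z[G]$ be the
augmentation ideal.  Tensor $\Z(2)$ with the sequences
$0\to J\to\Z[G]\to\Z\to0$ and $0\to\Z\to\Z[G]\to J\to0$.  Since
$\H^3(F',\Z(2))=0$, we get injections
\[
K_2F/\Nm K_2F'\hookrightarrow\H^3(F,J\otimes\Z(2))
\hookrightarrow\H^4(F,\Z(2))=\H^3(F).
\]
Up to sign, the composite is cup product with the character defining
$F'/F$.  It therefore sends $\{b,f\}$ to $\pm(A,f)$.
\end{proof}

Let $D$ be a smooth affine curve over a field, with smooth completion
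$\bar D$.  Let $\Pic_+D$ be the group of divisors on $D$, modulo the
divisors of functions which take the value $1$ at every point of
$\bar D\setminus D$.  Over a $p$-adic field, evaluation gives an
injection
\begin{equation}\label{eq:licht}
\Pic_+D/N\hookrightarrow\Hom((\Br D)[N],\Q/\Z)
\end{equation}
for each $N\ge1$.  This is the open version~\cite{SvH} of Lichtenbaum's
duality.  Indeed, by Kummer theory the left-hand side embeds in
$\H^2_c(D,\mu_N)$, which is dual to $\H^2(D,\mu_N)$.

\subsection{Notation}

Throughout, $K/k$ is a cyclic extension of degree $n\ge2$ with group
$G=\langle\sigma\rangle$.  The norm
$\Nm\Delta=\sum_i\sigma^i\Delta$ of a divisor $\Delta$ on $X_K$ is a
divisor on $X$.  Let $\Lambda\subset\Pic X_K$ be the group of classes of
divisors whose norm is principal.  We write $\Xb$ for $X$ over an
algebraic closure of $k$, and $\Br_1$ for the algebraic Brauer group.

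For a field $F\supset k$, put
\[
\Br(X_F,K)=\ker(\Br X_F\to\Br X_{KF}).
\]
An element $\alpha$ of this group is a cyclic class $(KF/F,h)$ with
$h\in F(X)^\times$.  Since its residues vanish, $\dv h$ is the norm of
a divisor $\Delta'$ on $X_{KF}$.  If $[KF:F]=n$ and $\lambda\in\Lambda$,
define
\begin{equation}\label{eq:pairing}
\langle\lambda,\alpha\rangle=\sum_{i=0}^{n-1}i\,(\sigma^i\lambda\cdot\Delta')
\in\Z/n\Z .
\end{equation}
The class of $\Delta'$ is determined by $\alpha$ up to the image of
$\sigma-1$.  The identity
\begin{equation}\label{eq:identity}
(\sigma-1)\sum_{i=0}^{n-1}i\sigma^i=n-\sum_{i=0}^{n-1}\sigma^i
\end{equation}
then shows that~\eqref{eq:pairing} is well defined.

We fix a finite set $\Sigma$ of finite places of $k$, none dividing $n$.
The semi-local ring of $k$ at $\Sigma$ is $R$, and its residue fields
are $\F_v$.  To \emph{enlarge $k$} is to replace it by an extension of
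large degree prime to $n$ in which every $v\in\Sigma$ is inert.  This
is injective on $\H^3(k(X))[n]$.  It allows us to assume that a given
non-empty open subset of an affine space over $\F_v$ has a rational
point.

\subsection{Twisted good reduction}\label{sec:reduction}

Suppose that each $v\in\Sigma$ is totally ramified in $K$, and let $O$ be
the integral closure of $R$ in $K$.  Then $G$ acts trivially on the
residue fields of $O$.  We say that $X$ has \emph{twisted good
reduction} along $\Sigma$ if $X_K$ has a smooth projective model $\Y$
over $O$ such that
\begin{itemize}
\item the action of $G$ on $X_K$ extends to $\Y$, and
\item on each geometric special fibre of $\Y$, the group $G$ acts
faithfully and has a fixed point.
\end{itemize}
For a surface in $\P^m$ it is enough to find, for each $v\in\Sigma$, such
a model defined by a $G$-stable lattice in $(K\otimes_kk_v)^{m+1}$.  These
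lattices are then the completions of a single $O$-lattice.

Ramified twists of a surface by an automorphism with a fixed point are
the basic examples.  We shall use the following construction of
Edixhoven~\cite{Edixhoven}.

\begin{lemma}\label{lem:edix}
Let $\V$ be a smooth quasi-projective $O$-scheme with a compatible action
of $G$.  There is a smooth quasi-projective $R$-scheme $\U$ with generic
fibre $\V_K/G$ and with $\U(R)=\V(O)^G$.  For $v\in\Sigma$, reduction
identifies the geometric connected components of $\U_{\F_v}$ with those
of the fixed locus $(\V_{\F_v})^G$.
\end{lemma}
\begin{proof}
Let $\U$ be the fixed locus of $G$ on the Weil restriction of $\V$ to $R$.
A $T$-point of $\U$ is an equivariant $O$-morphism $T\times_RO\to\V$.  As
$n$ is invertible in $R$, liftings of such a morphism across a
square-zero ideal can be averaged, and so $\U$ is smooth.  Now
$O\otimes_R\F_v\cong\F_v[\varpi]/(\varpi^n)$.  Lifting one power of
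$\varpi$ at a time writes $\U_{\F_v}\to(\V_{\F_v})^G$ as a tower of
torsors under vector bundles.
\end{proof}

\section{Curves which split a constant algebra}

Let $\NN$ be an ample line bundle on $X$.  Let $B\subset|\NN|$ be the open
set of smooth curves, and $\mathcal C\to B$ the universal curve.  Fix an
integer $d$ and put $V=\Pic^d_{\mathcal C/B}$.  Let $\beta\in\Br V$ be the
obstruction to representing the tautological point by a line bundle.
The exact sequence
\[
\Pic\mathcal C_V\to\Pic_{\mathcal C/B}(V)\to\Br V\to\Br\mathcal C_V
\]
shows that $\beta$ vanishes on $\mathcal C_V$.  Thus a point $P\in V(k)$
gives a curve on $X$ which splits $\beta(P)$.  The following theorem
compares two curves which split the same class.

\begin{theorem}\label{thm:compare}
Let $U$ be a smooth quasi-projective $R$-scheme with geometrically
integral fibres and with generic fibre $V$.  Let $P,P'\in U(R)$ lie over
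the curves defined by $s,s'\in\H^0(X,\NN)$.  Suppose that
$\beta(P)=\beta(P')=A$, where $nA=0$ and $\inv_vA=0$ for all
$v\notin\Sigma$.  Then $(A,s/s')=0$ in $\H^3(k(X))$.
\end{theorem}

The theorem follows from two lemmas on curves, one local and one
global.

\begin{lemma}\label{lem:local}
Let $F$ be a $p$-adic field, and let $N$ be prime to $p$.  Let $\D$ be a
smooth affine curve over $\O_F$ with geometrically integral fibres and
generic fibre $D$.  Given $P,P'\in\D(\O_F)$, there is a closed point $Q$ of
$D$ such that $P-P'-Q\in N\Pic_+D$.
\end{lemma}
\begin{proof}
Let $\D_0$ be the special fibre.  The group
$\pi_1^{\mathrm{ab}}(\D_0)/N$ is finite.  By Chebotarev's theorem, there
is a closed point $x\in\D_0$ whose Frobenius element in this group is the
difference of those of the reductions of $P$ and $P'$.  Lift $x$ to an
unramified closed point $Q$ of $D$.

A class $\gamma\in(\Br D)[N]$ has a residue in $\H^1(\D_0,\Z/N\Z)$.  The
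invariant of $\gamma$ at an unramified integral point is the value of this
residue on the corresponding Frobenius element.  So $\gamma$ vanishes on
$P-P'-Q$, and we conclude by~\eqref{eq:licht}.
\end{proof}

Given a Brauer class $\beta$ on a curve, call an effective divisor
\emph{neutral} if $\beta$ vanishes at every point of its support.  The
next lemma is a form of Salberger's argument~\cite{Salberger};
compare~\cite{Wittenberg}, from which we take the use of $\Pic_+$ and
the treatment of multiple points.  No Tate--Shafarevich group appears,
because the divisor class is global from the start.

\begin{lemma}\label{lem:global}
Let $D$ be a smooth, affine, geometrically integral curve over $k$ with a
rational point $P$.  Let $N\ge2$, let $\beta\in(\Br D)[N]$, and let $\delta$
be a divisor on $D$.  Suppose that, for each place $v$, the class of
$\delta$ in $\Pic_+D_{k_v}/N$ contains a neutral divisor $E_v$.  Then its
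class in $\Pic_+D/N$ contains a neutral divisor.
\end{lemma}
\begin{proof}
Put $Z=\bar D\setminus D$.  Choose a finite set $S$ of places, containing
the infinite ones, outside which the following hold.  The curve $\bar D$
has a smooth projective model; the closure of $Z$ is \'etale and misses
the closures of $P$ and of the support of $\delta$; and $\beta$ extends to
the complement of the closure of $Z$.

Let $m$ be large, and let $v\in S$.  By Riemann--Roch and Bertini's
theorem, we have
\[
\delta+NmP=E_v+NF_v\quad\text{in }\Pic_+D_{k_v},
\]
where $F_v$ is a reduced effective divisor of large degree.  We now move
$NF_v$ to a neutral divisor.  At each $y\in F_v$ choose a local parameter
$u_y$.  Let $c_y$ be a uniformiser of $k_v(y)$ if $v$ is finite, and let
$c_y=1$ otherwise.  By Riemann--Roch there is
$t\in\H^0(\bar D_{k_v},\O(NF_v-Z))$ with leading term $c_yu_y^{-N}$ at
each $y$.  For small $\epsilon\in k_v^\times$, let $F_v'$ be the divisor of
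zeros of $1+\epsilon^Nt$.  It equals $NF_v$ in $\Pic_+D_{k_v}$.

The substitution $u_y=\epsilon T$ shows that the part of $F_v'$ near $y$ is
isomorphic to $\Spec k_v(y)[T]/(T^N+c_y)$.  Each factor of this algebra
splits $\beta(y)$.  Evaluation over a fixed local field is locally
constant, so $F_v'$ is neutral for small $\epsilon$.

Consider the affine space over $k$ of functions $g$ such that
\[
g|_Z=1\quad\text{and}\quad E(g):=\dv g+\delta+NmP\ge0 .
\]
For $v\in S$ it has a $k_v$-point $g_v$ with $E(g_v)=E_v+F'_v$.  For
$v\notin S$ it has integral points, since $m$ is large.  By Tsen's theorem
$\beta$ vanishes over a finite extension of $k$.  So there is a place
$v_0\notin S$ such that $\beta$ vanishes on $D_{k_{v_0}}$.  By strong
approximation, choose a $k$-point $g$ which is close to $g_v$ for $v\in S$
and integral outside $S\cup\{v_0\}$.

We claim that $E(g)$ is neutral over every $k_v$.  This is clear for $v_0$.
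For other places outside $S$, the closure of $E(g)$ misses that of $Z$.
The values of $\beta$ then lie in Brauer groups of rings of integers of
local fields, which are zero.  For $v\in S$, the subscheme $E(g_v)$ lifts
to an \'etale $D_{k_v}$-scheme on which $\beta$ vanishes.  The induced map of
symmetric powers is \'etale at this lift, so every sufficiently close
divisor lifts as well.  This proves the claim.  By the Hasse principle
for Brauer groups of number fields, $E(g)$ is neutral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Replace $\beta$ by its $n$-primary part, and let $N\ge n$ be a power of $n$
which kills it.  The sections $(P,0)$ and $(P',1)$ of $U\times\mathbb A^1$
are disjoint.  After enlarging $k$, Bertini's theorem gives a smooth
relative curve $\D\subset U\times\mathbb A^1$ through both, with
geometrically integral fibres.  We still call the sections $P$ and $P'$,
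and put $D=\D_k$.

The pull-back to $D$ of the tautological bundle on $|\NN|$ extends to a
line bundle on $\D$.  Shrink $\D$ around the two sections so that it is
affine and this bundle is trivial.  The family $\mathcal C_D$ then has an
equation $\mathbf s\in\H^0(X,\NN)\otimes k[D]$.

We apply Lemma~\ref{lem:global} to $\delta=P-P'$.  For $v\in\Sigma$, take for
$E_v$ the point $Q$ of Lemma~\ref{lem:local}.  It is neutral, because
$\inv\beta(Q)=\inv_v\beta(P)-\inv_v\beta(P')=0$.  For $v\notin\Sigma$, take
$E_v=P+(N-1)P'$.  We obtain a function $g$, equal to $1$ on
$\bar D\setminus D$, such that
\[
\dv g\equiv P-P'-E\pmod N
\]
with $E$ neutral.

Put $F=k(X)$, and consider the class
\[
\omega=\beta\cup(\mathbf s/s')\cup(g)\in\H^4(F(D),\mu_N^{\otimes3}).
\]
The corestrictions to $F$ of its residues at the closed points of
$\bar D_F$ add up to zero.  There are three kinds of closed point.
\begin{itemize}
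\item At a point over $\bar D\setminus D$, the function $g$ is an $N$th power
in the completion.  The residue is zero.
\item At a point over the generic point of $D$, both $\beta$ and $(g)$ are
unramified.  The only such point where $\mathbf s/s'$ is not a unit is the
generic point of $\mathcal C_D$, and $\beta$ vanishes there.  The residue is
again zero.
\item At the point over a closed point $Q$ of $D$, the residue is
$\ord_Q(g)\,(\beta(Q),\mathbf s(Q)/s')$, up to a fixed sign.
\end{itemize}
Hence $(A,\mathbf s(P)/\mathbf s(P'))=0$.  The function
$\mathbf s(P)/\mathbf s(P')$ is a constant multiple of $s/s'$, and
$(A,c)=0$ for $c\in k^\times$.
\end{proof}

\section{Prescribing the invariants}

In this section we suppose that the places of $\Sigma$ are totally
ramified in $K$.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth, projective, geometrically integral surface over $k$
with twisted good reduction along $\Sigma$.  Suppose that $X_K$ has a
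zero-cycle of degree $1$.  Let $\lambda\in\Lambda$, and let
$A\in(\Br k)[n]$ satisfy $\inv_vA=0$ for all $v\notin\Sigma$.  Then there is
a zero-cycle $z$ on $X$ such that
\begin{enumerate}
\item\label{it:tors} $z_K$ is rationally equivalent to zero, so that $z$ has
degree $0$ and $nz=0$ in $\CH_0(X)$;
\item\label{it:value} for every field $F\supset k$ with $[KF:F]=n$ and every
$\alpha\in\Br(X_F,K)$, we have $\alpha(z)=\langle\lambda,\alpha\rangle A_F$;
\item\label{it:mult} for every field $F\supset k$ and every
$\alpha\in\Br(X_F,K)$, the class $\alpha(z)$ is a multiple of $A_F$.
\end{enumerate}
\end{theorem}

\begin{remark}
Nothing is assumed about the Kodaira dimension or the irregularity of
$X$, its reduction outside $\Sigma$, the size of the residue fields, or the
factorisation of $n$.  We do not assume that $X$ has a $k$-point.
\end{remark}

We give three consequences before the proof.

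\begin{corollary}\label{cor:all}
Let $X$ be as in Theorem~\ref{thm:main}.  Suppose that
$\Pic X_K=\Pic\Xb$ is free of finite rank, with unimodular intersection
form.  For $v\in\Sigma$, let $\epsilon_v$ be a character of
$\Br_1X_{k_v}/\Br k_v$, and suppose that $\sum_{v\in\Sigma}\epsilon_v$
vanishes on $\Br_1X$.  Then there is a zero-cycle $z$ of degree $0$ on $X$
such that, for all $v$ and all $\alpha\in\Br_1X_{k_v}$,
\[
\inv_v\alpha(z)=
\begin{cases}\epsilon_v(\alpha)&\text{if }v\in\Sigma,\\
0&\text{otherwise.}\end{cases}
\]
\end{corollary}
\begin{proof}
Every class in $\Br_1X_{k_v}$ becomes constant over $Kk_v$.  So it differs
by a constant from a class in $\Br(X_{k_v},K)$.  For $v\in\Sigma$, the map
$\alpha\mapsto\Delta'$ identifies $\Br_1X_{k_v}/\Br k_v$ with the finite
group $\Lambda/(\sigma-1)\Pic X_K$.  Each element of this group comes from
$\Br_1X$, so the characters $\epsilon_v$ add up to zero on it.

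Let $\epsilon$ be any character of this group, and extend it to
$\Pic X_K/(\sigma-1)\Pic X_K$.  By unimodularity it is given by intersecting
with some $\theta\in\Pic X_K\otimes\Q$, and $\lambda=(\sigma-1)\theta$ lies in
$\Lambda$.  By~\eqref{eq:identity},
$\epsilon(\alpha)=\langle\lambda,\alpha\rangle/n$.

Let $\lambda_v$ correspond to $\epsilon_v$ in this way, and fix
$v_1\in\Sigma$.  For each other $v\in\Sigma$, apply the theorem to
$\lambda_v$ and to the class with invariants $1/n$ at $v$ and $-1/n$ at
$v_1$.  The sum of the resulting cycles has the required invariants.
\end{proof}

Next let $n\ge3$, and suppose that $k$ contains a primitive $n$th root of
unity $\zeta$.  Put $\eta=(-1)^{n-1}\zeta$ and
\[
f=(x_2+x_3)^n+(x_3+x_1)^n+(x_1+\eta x_2)^n-x_1^n-x_2^n-x_3^n+x_1x_2x_3\,g,
\]
where $g$ is any ternary form of degree $n-3$ for which the curve $f=0$ is
smooth.  By Bertini's theorem, a general $g$ will do.

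\begin{corollary}\label{cor:degree}
Let $a\in k^\times$, and let $X\subset\P^3_k$ be the surface
$aw^n=f(x_1,x_2,x_3)$.  Let $\Sigma$ consist of $r\ge1$ places $v\nmid n$ at
which $f$ is integral with smooth reduction and $v(a)$ is prime to $n$.  Put
$K=k(a^{1/n})$,
\[
\alpha_1=(K/k,x_1/x_2)\quad\text{and}\quad\alpha_2=(K/k,x_2/x_3).
\]
For any $A_1,A_2\in(\Br k)[n]$ supported on $\Sigma$, there is
$z\in\CH_0(X)[n]$ with $\alpha_1(z)=A_1$ and $\alpha_2(z)=A_2$.  In
particular, $\CH_0(X)$ contains $(\Z/n\Z)^{2r-2}$.
\end{corollary}
\begin{proof}
Write $\rho=a^{1/n}$ and $\sigma\rho=\zeta\rho$.  In the coordinate $W=\rho w$,
the equation $W^n=f$ defines a smooth model.  On its special fibres $G$
acts by scaling $W$.  So $X$ has twisted good reduction.

The surface $X_K$ contains the lines
\begin{gather*}
\ell_1\colon x_1=0,\ W=x_2+x_3;\qquad \ell_2\colon x_2=0,\ W=x_3+x_1;\\
\ell_3\colon x_3=0,\ W=x_1+\eta x_2 .
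\end{gather*}
The norm of $\ell_j$ is the plane section $x_j=0$.  Hence $\alpha_1$ and
$\alpha_2$ lie in $\Br(X,K)$, and correspond to the classes
$\lambda_1=\ell_1-\ell_2$ and $\lambda_2=\ell_2-\ell_3$ of $\Lambda$.

Put $e=n(n-1)/2$, so that $\eta=\zeta^{1+e}$, and put
$c_{jl}=\sum_ii\,(\sigma^i\ell_j\cdot\ell_l)\in\Z/n\Z$.  Distinct conjugates
of $\ell_j$ meet once, so $c_{jj}=e$.  For $j\ne l$, exactly one conjugate of
$\ell_j$ meets $\ell_l$.  This gives $c_{31}=-c_{13}=1+e$, and $c_{jl}=0$ in
the other cases.  Since $2e\equiv0\pmod n$, we find
\[
\bigl(\langle\lambda_j,\alpha_l\rangle\bigr)_{j,l}=
\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Apply the theorem to $(\lambda_1,A_2)$ and to $(\lambda_2,-A_1)$, and add the
two cycles.  It follows that $\CH_0(X)[n]$ surjects onto a free
$\Z/n\Z$-module of rank $2r-2$, and such a surjection splits.
\end{proof}

The theorem also applies when the Galois action on $\Pic\Xb$ is not
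cyclic.  One works over the fixed field of an inertia group and then
pushes the cycles down to $k$.

\begin{corollary}\label{cor:cubic}
Let $X$ be a smooth cubic surface over $k$, and let $M$ be the field of
definition of its lines.  Let $T$ be a set of places, prime to $3$, at which
$X$ reduces to a cone as in~\cite[Theorem~3.2]{Bright}.  Suppose that their
inertia groups in $\Gal(M/k)$ are conjugate.  Then the image of the
zero-cycles of degree $0$ on $X$ in
\[
\bigoplus_{v\in T}\Hom(\Br X_{k_v}/\Br k_v,\Q/\Z)
\]
has index at most $9$.
\end{corollary}
\begin{proof}
We use the following results of~\cite[\S3]{Bright}.  An inertia group $G$ at
$v\in T$ has order $3$, and $\Br X_{k_v}/\Br k_v$ injects into
$\H^1(G,\Pic\Xb)\cong(\Z/3\Z)^2$.  After adjoining the cube roots of a
uniformiser, a rescaling of the coordinates gives a smooth model.  Its
special fibre is a cyclic triple cover of the plane, on which inertia
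acts by the covering transformations.

Choose places of $M$ above those of $T$ with the same inertia group $G$.
Let $k'$ be an extension of $M^G$, unramified above $T$, and put $K=Mk'$.  We
may choose $k'$ so that each chosen place extends to a place of $K$ whose
completion contains the cube roots just mentioned.  Let $\Sigma$ be the set
of places of $k'$ below these.  Then $X_{k'}$ has twisted good reduction
along $\Sigma$.

By Corollary~\ref{cor:all}, every family of characters of $\H^1(G,\Pic\Xb)$
indexed by $\Sigma$ and with sum zero comes from a cycle on $X_{k'}$.  That
cycle has trivial invariants at all other places of $k'$.  Corestriction
preserves local invariants, so its image on $X$ induces the restrictions
of these characters.  The families with sum zero have index at most $9$.
\end{proof}

We now begin the proof of Theorem~\ref{thm:main}.  The first step
concerns a geometric special fibre $Y$ of $\Y$.  Call an irreducible curve
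$Z\subset Y$ a \emph{mirror} if its pointwise stabiliser $I_Z\subset G$ is
non-trivial.  There are finitely many mirrors, and they are smooth.  Apart
from a finite set, each point with non-trivial stabiliser lies on exactly
one mirror $Z$ and has stabiliser $I_Z$.  Call the points of this finite set
\emph{special}, together with one chosen $G$-fixed point $y_0$.

A $G$-stable curve $C\subset Y$ is \emph{admissible} if it is smooth, avoids
the special points and meets the mirrors transversely.  A $G$-linearised
line bundle on such a curve is \emph{balanced} if, for each mirror $Z$, all
characters of $I_Z$ occur equally often among its fibres at the points of
$C\cap Z$.

Let $Z_0\subset Y/G$ be the reduced image of the union of the mirrors.  Say
that an ample line bundle $\NN_0$ on $Y/G$ is \emph{positive enough} if two
conditions hold.  First, $\H^0(Y/G,\NN_0)\to\H^0(Z_0,\NN_0)$ is surjective.
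Second, $\H^1(Z_0,\mathcal M)=0$ for every line bundle $\mathcal M$ whose
degree on each component of $Z_0$ is at least $1/n$ times that of $\NN_0$.
Any line bundle becomes positive enough after tensoring with a high power
of an ample one.

\begin{lemma}\label{lem:connected}
Let $\NN$ be the pull-back to $Y$ of a line bundle $\NN_0$ which is positive
enough.  Let $V_Y$ be the relative Picard scheme of degree $d$ of the smooth
curves in $|\NN|$.  Then the points $(C,\LL)$ of $V_Y$ with $C$ admissible and
$\LL$ balanced all lie in one connected component of $V_Y^G$.
\end{lemma}
\begin{proof}
An equation $s$ of an admissible curve is an eigenvector for $G$ and does not
vanish at $y_0$.  So it is invariant, and we regard it as a section of
$\NN_0$.  It cuts out a reduced divisor in the smooth locus of $Z_0$.

Let $Z_j$ be the components of $Z_0$, and let $I_j$ be the pointwise stabiliser
of a mirror above $Z_j$.  A balanced bundle partitions the zeros of $s$ on
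$Z_j$ into sets $D_{j,\psi}$, indexed by the characters $\psi$ of $I_j$.  Each
has size $m_j=\deg(\NN_0|_{Z_j})/\#I_j$.  Let $T$ be the variety of all
admissible $s$ together with such partitions.

We claim that $T$ is irreducible.  A point of $T$ is determined by $s$ and by
the $D_{j,\psi}$ with $\psi\ne1$.  The latter vary in a product of symmetric
powers of irreducible curves.  The line bundle
$\NN_0|_{Z_0}(-\sum_{j,\psi\ne1}D_{j,\psi})$ has degree $m_j$ on $Z_j$, so its
$\H^1$ vanishes.  Hence the sections of $\NN_0$ vanishing on these divisors
form a vector bundle over that product.  The variety $T$ is open in this
vector bundle, which proves the claim.

For a connected component $\Omega$ of $V_Y^G$, let $T_\Omega\subset T$ be the set
of points arising from balanced pairs $(C,\LL)$ in $\Omega$.  These sets are
disjoint.  Indeed, two linearised bundles on $C$ with the same degree and
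the same characters differ by the pull-back of a point of
$\Pic^0(C/G)$, and this variety is connected.

The sets $T_\Omega$ are also open.  Since $G$ acts faithfully on $C$, a
linearised bundle has an invariant rational section, and so is the bundle
of a $G$-stable divisor.  Each orbit of points of $C$ extends, with the same
stabiliser, over an \'etale neighbourhood of the given point of $T$.  So the
bundle extends with the same degree and characters.

As $T$ is irreducible, at most one $T_\Omega$ is non-empty.
\end{proof}

We next construct global points with balanced reduction.  The extension
$K/k$ has local degree $n$ at the places of $\Sigma$, so it splits $A$.  Write
$A=(K/k,b)$.  After multiplying $b$ by a norm, we may assume that
$b\in R^\times$.

For a vector bundle $\W$ of rank $r$ on $\Y$, put
\[
I(\W)=\bigoplus_{i=0}^{n-1}\sigma^{i*}\W .
\]
Let $\tau$ be the $\sigma$-semilinear automorphism of $I(\W)$ which permutes
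the summands cyclically and multiplies by $b$ at the last step.  Then
$\tau^n=b$.  A map $\varphi\colon I(\O_\Y^r)\to I(\W)$ commuting with $\tau$ is
determined by its restriction $\O_\Y^r\to I(\W)$ to the first summand, and this
restriction is arbitrary.  On a geometric special fibre, $b^{-1/n}\tau$ is a
$G$-linearisation, for which $I(\W)$ is the bundle induced from $\W$.  Fix an
ample line bundle $H$ on $\Y$ whose class is $G$-invariant.

\begin{lemma}\label{lem:det}
Twist $\W$ by a high power of $H$, and enlarge $k$.  Then there is a map
$\varphi$ commuting with $\tau$ such that $\det\varphi$ defines a smooth curve
over $O$.  The cokernel of $\varphi$ is a line bundle on this curve.  On each
geometric special fibre, the curve is admissible and the cokernel is
balanced.
\end{lemma}
\begin{proof}
After twisting, all sections of $I(\W)$ on the special fibres lift to $\Y$.  We
may also assume that on each geometric special fibre $Y$ the sections
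generate first-order jets at any $n$ points simultaneously.  Let $y\in Y$ have
stabiliser $I_y$.  Then every $I_y$-equivariant first-order jet of a map
$I(\O_Y^r)\to I(\W)$ at $y$ comes from an equivariant map $\varphi$ on $Y$.  We
show that a general such $\varphi$ gives an admissible curve.

If $I_y$ is trivial, the condition that $\det\varphi$ vanish to order two at $y$
has codimension $3$.  So the general curve is smooth at all such points.  If
$y$ is special, the fibres of the two bundles at $y$ are the same multiple of
the regular representation of $I_y$.  So a general $\varphi$ is invertible
there.  On a mirror $Z$, the map $\varphi$ is a direct sum of maps $\varphi_\psi$
between eigenbundles of equal rank.  At a non-special point of $Z$, the
condition that $\prod_\psi\det\varphi_\psi$ have a multiple zero has
codimension $2$.  So the general curve meets $Z$ transversely, and in
particular is smooth along $Z$.

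The eigenbundles of $I(\W)|_Z$ are all isomorphic, and those of
$I(\O_Y^r)|_Z$ are trivial.  Hence the sections $\det\varphi_\psi$ all have the
same number of zeros.  At a zero of $\det\varphi_\psi$, the group $I_Z$ acts on
the cokernel through $\psi$.  The cokernel is therefore balanced.

After enlarging $k$ we find such a map over each $\F_v$, and we lift these
maps simultaneously to $\Y$.  The resulting curve is proper and flat over $O$
with smooth closed fibres, so it is smooth.  Smoothness forces $\varphi$ to
have corank one along the curve, so its cokernel is invertible there.
\end{proof}

Choose a divisor $\Delta$ in the class $\lambda$, and $f\in k(X)^\times$ with
$\dv f=\Nm\Delta$.

\begin{proposition}\label{prop:vanish}
Under the hypotheses of Theorem~\ref{thm:main}, we have $(A,f)=0$ in
$\H^3(k(X))$.
\end{proposition}
\begin{proof}
Since $X_K$ has a zero-cycle of degree $1$, there is a class in $K_0(X_K)$ of
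rank $0$, determinant $\lambda$ and Euler characteristic $0$.  As $\Y$ is regular
and projective, this class is the restriction of $[\W]-[\W']$ for two vector
bundles $\W,\W'$ on $\Y$ of the same rank $r\ge1$.  We have $\lambda\cdot H=0$,
because $\lambda$ has norm zero.  So the Euler characteristics of $\W$ and
$\W'$ on $X_K$ stay equal when both are twisted by the same power of $H$.

Twist by a high power, and apply Lemma~\ref{lem:det} to both bundles.  We
obtain maps $\varphi,\varphi'$, and pairs $(C,\LL)$ and $(C',\LL')$ over $O$.
Restriction $\Pic\Y\to\Pic X_K$ is injective, and $\lambda$ has norm zero.  So both
curves belong to the linear system of
\[
\NN=\bigotimes_{i=0}^{n-1}\sigma^{i*}\det\W .
\]
The bundles $\LL$ and $\LL'$ have the same Euler characteristic on the generic
fibre, and hence the same degree $d$.  The bundle $\NN$ descends to $X$.  On
each geometric special fibre it descends to $Y/G$, and we may assume that it
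is positive enough there.

Let $\V$ be the relative Picard scheme of degree $d$ of the smooth curves in
$|\NN|$ over $O$.  Then $\V_K/G$ is the variety $V$ of Section~2.  The
automorphism $\tau$ acts on $\LL$ and on $\LL'$, with $\tau^n=b$.  So the two pairs
define points $P,P'\in\V(O)^G$, and $\beta(P)=\beta(P')=\pm A$.

By Lemma~\ref{lem:connected}, for each $v\in\Sigma$ the reductions of $P$ and $P'$
lie in the same geometric component of the fixed locus.  Let $\U$ be the
model of $V$ given by Lemma~\ref{lem:edix}.  Delete from each of its special
fibres all components except the one which meets $P$ and $P'$.  What remains
satisfies the hypotheses of Theorem~\ref{thm:compare}.  Hence $(A,s/s')=0$,
where $s$ and $s'$ are equations over $k$ for the generic fibres of $C$
and $C'$.

It remains to compare $s/s'$ with $f$.  Choose bases of $\W$ and $\W'$ over
$K(X)$.  Then $\varphi$ and $\varphi'$ become endomorphisms of $I(K(X)^r)$ which
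commute with $\tau$.  Such endomorphisms form a central simple $k(X)$-algebra of
class $\pm A$, and the determinant is its reduced norm.  The two bases also
give a rational section of $\det\W\otimes(\det\W')^{-1}$, with divisor
$\Delta+\dv u$ for some $u\in K(X)^\times$.  Comparing divisors on $X$, we find
that
\[
s/s'=c\cdot f\cdot\Nm_{K/k}(u)\cdot\det\varphi/\det\varphi'
\]
with $c\in k^\times$.  Each factor on the right other than $f$ has zero cup
product with $A$.  Hence $(A,f)=0$.
\end{proof}

The cycle is now obtained by Galois descent in $K$-theory, following
Bloch~\cite{Bloch}.  We work over the original field $k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the Gersten complex
\[
K_2K(X)\xrightarrow{\ \partial\ }\bigoplus_{C\subset X_K}K(C)^\times
\xrightarrow{\ \dv\ }Z_0(X_K),
\]
written additively.  Let $\Delta\otimes b$ be the element of the middle group
whose component at $C$ is $b^{\ord_C\Delta}$.  Up to sign, its norm to $X$ is the
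boundary of $\{b,f\}$.

By Proposition~\ref{prop:vanish} and Lemma~\ref{lem:K2}, there is
$\theta\in K_2K(X)$ such that $\partial\theta-\Delta\otimes b$ has norm zero.  The
middle group is the sum of the groups $(k(C)\otimes_kK)^\times$ over the curves
$C\subset X$.  So Hilbert's Theorem~90 gives an element $\xi$ of it with
\begin{equation}\label{eq:xi}
(\sigma-1)\xi=\partial\theta-\Delta\otimes b .
\end{equation}
The right-hand side has divisor zero.  Hence $\dv\xi$ is $G$-invariant, and so
$\dv\xi=z_K$ for a zero-cycle $z$ on $X$.  This proves part~(\ref{it:tors}).

Let $F$ and $\alpha=(KF/F,h)$ be as in part~(\ref{it:value}), with
$\dv h=\Nm\Delta'$.  Moving $\Delta'$ in its class multiplies $h$ by a norm.  So we
may assume that $\Delta'$ is a difference of two general very ample curves.  For
an element $\xi_1=(g_C)$ of the middle group and a divisor $\Gamma$ in general
position, put
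\[
\xi_1(\Gamma)=\prod_Cg_C(C\cdot\Gamma)\in(KF)^\times .
\]
Weil reciprocity on the curves $C$ gives $h(z)=\xi(\dv h)$.  Weil reciprocity
on the components of $\Gamma$ gives $(\partial\theta)(\Gamma)=1$.  Finally,
$(\Delta\otimes b)(\Gamma)=b^{\Delta\cdot\Gamma}$.

From~\eqref{eq:xi} and the identity
$\sigma^{-j}-1=-\sum_{i=1}^j\sigma^{-i}(\sigma-1)$, we get
\[
(\sigma^{-j}\xi)(\Delta')=\xi(\Delta')\,b^{e_j},\qquad
e_j=\sum_{i=1}^j\sigma^{-i}\Delta\cdot\Delta' .
\]
Therefore
\[
h(z)=\prod_{j=0}^{n-1}\xi(\sigma^j\Delta')
=\prod_{j=0}^{n-1}\sigma^j\bigl((\sigma^{-j}\xi)(\Delta')\bigr)
=\Nm_{KF/F}\bigl(\xi(\Delta')\bigr)\,b^{\sum_je_j}.
\]
Here
\[
\sum_{j=0}^{n-1}e_j=\sum_{i=1}^{n-1}(n-i)\,(\sigma^{n-i}\Delta\cdot\Delta')
\equiv\langle\lambda,\alpha\rangle\pmod n .
\]
By the projection formula, $\alpha(z)=(KF/F,h(z))=\langle\lambda,\alpha\rangle A_F$.
This proves part~(\ref{it:value}).

For part~(\ref{it:mult}), let $\Gal(KF/F)$ be generated by $\sigma^m$, where
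$m\mid n$.  Apply $1+\sigma+\dots+\sigma^{m-1}$ to~\eqref{eq:xi}.  This gives an
equation of the same shape for $\sigma^m$, with $\Delta$ replaced by
$\Delta+\dots+\sigma^{m-1}\Delta$.  The same calculation shows that $h(z)$ is a norm
from $KF$ times a power of $b$.  Since $(KF/F,b)=A_F$, the result follows.
\end{proof}

\begin{remark}
It matters that $G$ acts faithfully on the special fibres.  Suppose instead
that $X$ is a cubic surface with good reduction at a place $v$ which is inert
in $K$.  Then every $\alpha\in\Br X$ has invariant zero at $v$ on all zero-cycles
of degree zero; compare~\cite[Theorem~2.1]{Bright}.  So the conclusion of
Theorem~\ref{thm:main} fails as soon as
$\langle\lambda,\alpha\rangle\inv_vA\ne0$.
\end{remark}

\end{document}
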